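\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\res}{res}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\ku}{\mathcal U}
\newcommand{\kq}{\mathcal Q}
\newcommand{\kk}{\mathcal K}
\newcommand{\kt}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\g}{\mathfrak g}
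\newcommand{\Sch}{\mathbb S}

\begin{document}

\title{Torelli theorems for hyperplane sections of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge 3$. For all large $n$, we show that every smooth hyperplane section of $\Gr(k,n)$ is determined by its Kuznetsov component, with no additional structure, and that a very general one is determined by its rational Hodge structure. Both results come from a reconstruction of the Grassmannian, and of the $k$-form defining the section, from the Jacobian ring. The Jacobian ideal starts in degree one, but the whole Pl\"ucker ring reappears among the derived polyvector fields on the Jacobian ring.
\end{abstract}

\maketitle

\section{Introduction}

Hyperplane sections of Grassmannians are one of the main sources of Fano varieties of Calabi--Yau type. Let $Y\subset\Gr(k,n)$ be a smooth one, with $k\ge3$ and $n>3k$, and let $N=k(n-k)+1-2n$. Bernardara, Fatighenti and Manivel showed that the Hodge structure of $Y$ is of the type of a Calabi--Yau $N$-fold, and that it is shared by a family of varieties obtained from $Y$ by jumps and projections \cite{bfm}. When $k$ and $n$ are coprime, $\Db(Y)$ is generated by an exceptional collection and a Calabi--Yau category of dimension $N$, called the Kuznetsov component \cite{fonarev,kuz-cy}.

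How much of $Y$ do these Calabi--Yau objects remember? The categorical question is raised in \cite[\S4.1]{bfm} for the Debarre--Voisin hypersurface in $\Gr(3,10)$. In this paper we answer both the categorical and the Hodge-theoretic question for every $k\ge3$, as soon as $n$ is at least some integer $n_0(k)$. Here is the first result (Theorem \ref{thm:cat} is more general, and needs no coprimality).

\begin{theorem*}
Let $n\ge n_0(k)$ be prime to $k$. Two smooth hyperplane sections of $\Gr(k,n)$ whose Kuznetsov components are Fourier--Mukai equivalent are isomorphic.
\end{theorem*}

There is no genericity assumption, and the equivalence is not required to preserve anything. On the Hodge-theoretic side we obtain the following (see Theorem \ref{thm:hodge}).

\begin{theorem*}
Let $n\ge n_0(k)$, and let $Y,Y'\subset\Gr(k,n)$ be smooth hyperplane sections, with $Y$ very general. If their middle cohomology groups are isomorphic as rational Hodge structures, then $Y\simeq Y'$.
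\end{theorem*}

We have not computed $n_0(k)$. The method needs $N$ to be large, and it does not cover $\Gr(3,10)$ itself. In that case the period map is birational by a theorem of O'Grady \cite{ogrady}, whose proof relies on hyperk\"ahler geometry.

The classical route to such statements goes through the Jacobian ring. It is due to Donagi for projective hypersurfaces \cite{donagi}, and it was extended to hypersurfaces of large degree in other varieties by Green \cite{green} and Saito \cite{saito}. It does not apply in the Calabi--Yau type case, where the degree divides the index; for projective hypersurfaces of large degree, that case was settled by Voisin \cite{voisin}. Categorical versions for projective hypersurfaces are due to Huybrechts and Rennemo \cite{hr}, Pirozhkov \cite{pirozhkov}, and Lin and Zhang \cite{lz}. Jacobian rings of hypersurfaces in Grassmannians are studied in \cite{fm,hy}.

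The usual way to use a Jacobian ring is to recover a graded piece below the degree where the Jacobian ideal starts, and to find the ambient variety there. For a hyperplane section there is no such piece. The Jacobian ring $R$ is the quotient of the Pl\"ucker ring by linear forms, so that even the Pl\"ucker space is lost.

We look for it elsewhere. The ring $R$ is the ring of $SL_k$-invariant functions on the critical locus of a polynomial on $n\times k$ matrices. We show that, in a range of degrees, the derived polyvector fields on $R$ agree with those on the quotient \emph{stack} (Proposition \ref{prop:comparison}). On the stack the Lie algebra of $SL_k$ contributes finitely many odd generators. The classes divisible by all of them are extremal, hence easy to compute, and they contain a copy of the Pl\"ucker ring with no Jacobian relation. This recovers the Grassmannian. The action of $R$ on these classes then recovers the form (Theorem \ref{thm:ring}).

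\subsection*{Notations}
We work over $\CC$, and $k\ge3$ is fixed. Let $V$ be a vector space of dimension $n=k+\ell$, and let $\ku$, $\kq$ be the tautological and quotient bundles on $\Gr=\Gr(k,V)$. Schur functors are denoted $\Sch_\lambda$. The Pl\"ucker ring is $S=\bigoplus_m H^0(\Gr,\ko(m))$. It has dimension $D=k\ell+1$, and $N=D-2n$ tends to infinity with $n$.

The forms $\Omega,\Omega'\in S_1=\wedge^kV^*$ always define smooth hyperplane sections $Y,Y'$. Objects attached to $\Omega'$ carry a prime. A quantity is \emph{bounded} if it has a bound independent of $n$ and $\Omega$.

Our complexes have a cohomological \emph{degree} and an internal \emph{weight}, the latter written as a subscript. Their differential $\delta$ preserves the weight. All dg algebras are graded commutative. For an algebra $B$ we write $B_{\le c}=B/B_{>c}$.

\section{The Jacobian ring of a hyperplane section}

\subsection{Definitions}
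Let $J\subset S$ be the ideal generated by $J_1=\mathfrak{gl}(V)\cdot\Omega$. If $\partial\Omega\subset\wedge^{k-1}V^*$ denotes the space of contractions of $\Omega$ with a vector, then $J_1=V^*\wedge\partial\Omega$. The \emph{Jacobian ring} is $R=S/J$. Our Torelli theorems rest on the following statement, proved in Section \ref{sect:reconstruction}.

\begin{theorem}\label{thm:ring}
There are integers $c$ and $n_0$, depending only on $k$, with the following property. If $n\ge n_0$, every isomorphism of graded algebras $R'_{\le c}\to R_{\le c}$ is induced by an element $g\in GL(V)$ such that $g\Omega'\in\CC^*\Omega$.
\end{theorem}

We will use two resolutions of $R$. The first one lives on $\Gr$. Let $\Sigma$ be the bundle of first order differential operators on $\ko(1)$. It has rank $D$ and determinant $\ko(n)$, and sits in exact sequences
\begin{equation}\label{eq:sigma}
0\to\ko\to\Sigma\to\ku^*\otimes\kq\to0,\qquad
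0\to\mathfrak{sl}(\ku)\to\ku^*\otimes V\to\Sigma\to0 .
\end{equation}
Since $Y$ is smooth, applying operators to $\Omega$ gives a surjection $\Sigma(-1)\to\ko$. Its Koszul complex $\kk$, with $\kk_p=\wedge^p\Sigma\otimes\ko(-p)$ in degree $-p$, is therefore exact.

The second one lives on $M=\Hom(\CC^k,V)$. Let $X=(X_{la})$ be the $n\times k$ matrix of coordinates on $M$, and let $G=SL_k$, with Lie algebra $\g$. Then $S=\CC[X]^G$, and we view $\Omega$ as a polynomial of degree $k$ in $X$. Let $K$ be the free graded commutative $\CC[X]$-algebra on generators $\theta_{la}$ of degree $-1$ and $z_\xi$ of degree $-2$, where $\xi$ runs through a basis of $\g$. We set
$$\delta\theta_{la}=\frac{\partial\Omega}{\partial X_{la}},\qquad
\delta z_\xi=\sum_{l,a}(X\xi)_{la}\theta_{la}.$$
This is the usual Koszul--Tate algebra of an invariant function. We give $X,\theta,z$ the weights $\frac1k$, $1-\frac1k$, $1$.

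For a representation $L$ of $G$, put $K(L)=(K\otimes L)^G$, and let $B=K^G$. By the first fundamental theorem of invariant theory, the $G$-invariant vector fields on $M$ are generated over $S$ by $\mathfrak{gl}(V)$. Hence $H^0(B)=R$.

The \emph{width} of a dominant weight $\lambda=(\lambda_1\ge\cdots\ge\lambda_k)$, or of the corresponding irreducible representation, is $\lambda_1-\lambda_k$.

\subsection{Cohomology of twisted polyvector fields on Grassmannians}
The next lemma is a version with coefficients of the estimates in \cite{snow} and \cite[\S2]{bfm}.

\begin{lemma}\label{lem:bott}
Fix $b$. Let $F=\Sch_\lambda\ku^*$, where $\lambda\in\ZZ^k$ has width at most $b$ and $m=|\lambda|/k\le b$. For $n$ large, independently of $\lambda$,
$$H^i(\Gr,\kk_p\otimes F)=0\qquad\text{whenever }\ 0<i<k\ell\ \text{ and }\ i\le p+b.$$
\end{lemma}

\begin{proof}
We write $O(1)$ for quantities bounded in terms of $k$ and $b$. Put $s=p-m$. The bundle $\kk_p\otimes F$ is filtered by bundles $\Sch_\beta\ku^*\otimes\Sch_{\alpha^\vee}\kq$, where $\alpha$ is a partition in the $k\times\ell$ rectangle, $\alpha^\vee$ is its conjugate, and
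$$|\alpha|\le p\le s+b,\qquad \beta_a=\alpha_a-s+O(1).$$
Let $u_a=\beta_a-a$. Let $E$ be the set of integers in $[-n-k,-k-1]$ other than the $k$ numbers $\alpha_a-a-n$. By Bott's theorem, our bundle is acyclic if some $u_a$ belongs to $E$. Otherwise its cohomology lies in the single degree
$$i=\#\{(a,e)\ :\ e\in E,\ e>u_a\}.$$
Assume we are in the second case. Call an index $a$ \emph{high} if $u_a\ge-k$, \emph{low} if $u_a<-n-k$, and \emph{middle} otherwise. A high index has $\alpha_a\ge s-O(1)$. For a middle index there is an $a'$ with $u_a=\alpha_{a'}-a'-n$, so that
\begin{equation}\label{eq:middle}
\alpha_{a'}=\alpha_a+n-s+O(1),
\end{equation}
and the map $a\mapsto a'$ is injective. Choose a constant $A$ much larger than the implied constants.

Suppose first that $s<n-A$. No index is low, and by \eqref{eq:middle} the index $1$ is not middle. So it is high, and $|\alpha|\le s+b$ forces $\alpha_2=O(1)$. By \eqref{eq:middle} every middle index now has $a'=1$, so there is at most one. As $k\ge3$, one of the indices $2,3$ is high. This gives $s\le O(1)$, hence $\alpha_1=O(1)$, and then there is no middle index at all. Thus $i=0$.

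Suppose now that $t=s-n\ge-A$; from here on $O(1)$ may depend on $A$. If all indices are low, then $i=k\ell$. If not, the index $1$ is not low, and $t\le\ell+O(1)$. We claim that
$$t+\sum_a\max(\alpha_a-t,0)\le n+O(1).$$
Let $r$ be the number of nonzero terms in the sum. If $r\le1$, the left hand side is $\max(t,\alpha_1)$. If $r\ge2$, it is at most $|\alpha|-(r-1)t\le n+b-(r-2)t$. The claim follows in both cases.

At least $\ell-\max(\alpha_a-t,0)-O(1)$ elements of $E$ exceed $u_a$. Therefore $i\ge k\ell+t-n-O(1)$. Since $p\le n+t+b$, we get $i-p\ge N-O(1)$, which exceeds $b$ for $n$ large.
\end{proof}

\subsection{Duality}
We need a Macaulay duality with coefficients. The argument follows Green \cite{green}.

\begin{prop}\label{prop:duality}
Fix $b$. For $n$ large there is an isomorphism $\res:R_N\to\CC$, and the following hold for every irreducible representation $L$ of $G$ of width at most $b$ and every weight $m\le b$.
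\begin{enumerate}
\item The complex $K(L)_m$ has cohomology only in degree zero.
\item The map $K(L)_m\to (K(L^*)_{N-m})^*$, defined by the product and $\res$, has a cone which is acyclic in degrees $\le b$.
\end{enumerate}
\end{prop}

\begin{proof}
The injective matrices form a principal $GL_k$-bundle over $\Gr$, whose complement in $M$ has codimension at least two. If the central character of $L$ does not match $m$, both complexes are zero. Otherwise $(\CC[X]\otimes L)^G_m=H^0(F)$ for a bundle $F$ as in Lemma \ref{lem:bott}. Consider the part of $K(L)_m$ of polynomial degree $p$ in $\theta$ and $z$. It is the space of sections of
$$\bigoplus_a\wedge^{p-a}(\ku^*\otimes V)\otimes\Sym^a\mathfrak{sl}(\ku)\otimes F(-p).$$
By \eqref{eq:sigma} this is a resolution of $\kk_p\otimes F$ of length $p$. Schur functors of $\ku^*$ have no cohomology in degrees $1,\dots,\ell-1$, so the resolution stays exact on sections if $p<\ell$. Hence
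$$K(L)_m\to H^0(\kk\otimes F)\qquad\text{and likewise}\qquad K(L^*)_{N-m}\to H^0(\kk\otimes F^*(N))$$
are isomorphisms on cohomology in degrees $\ge2-\ell$. Note that $K(L)_m$ lives in degrees $\ge-2b$.

Now use the spectral sequence $E_1^{-p,i}=H^i(\kk_p\otimes F)\Rightarrow0$. By Lemma \ref{lem:bott}, only the rows $i=0$ and $i=D-1$ are nonzero in total degrees $\le b$. We have $\kk_{D-q}\simeq\kk_q^*(n-D)$ and $\omega_{\Gr}=\ko(-n)$. So Serre duality identifies the top row with the dual of the complex $H^0(\kk\otimes F^*(N))$, its $q$-th term sitting in total degree $q-1$.

The only possible differential between the two rows goes from $E^{-D,D-1}$ to $E^{0,0}$. It follows that the bottom row is exact for $p>0$, that the top row is exact for $0<q\le b$, and that we have an isomorphism
$$H^0(K(L)_m)\simeq H^0(K(L^*)_{N-m})^*.$$
For $F=\ko$ it reads $\CC\simeq R_N^*$, and we let $\res$ be the image of $1$. A section $f$ of $F$ defines a map $\ko\to F$, hence a map of spectral sequences. This shows that the isomorphism sends $f$ to $\res(f\cdot-)$.
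\end{proof}

In particular, $B\to R$ is a quasi-isomorphism in weights $m\le b$, and the pairing $R_m\times R_{N-m}\to R_N$ is perfect for such $m$.

\section{Polyvector fields on the Jacobian ring}

\subsection{Two cotangent complexes}
Let $P\to B$ be a minimal model. This is a quasi-isomorphism from a dg algebra which is free on generators of positive weights and nonpositive degrees, and whose differential has no linear part. It is built by induction on the weight. The module of K\"ahler differentials $\sL_P$ is the cotangent complex of $B$.

The cotangent complex of the stack $[\operatorname{Spec}K/G]$ is the equivariant dg $K$-module
$$\sL_K=\big[\,\Omega^1_K\longrightarrow K\otimes\g^*\,\big],$$
where the arrow is contraction with the infinitesimal action. It is free on $dz$, $d\theta$, $dX$ and $\g^*$, in degrees $-2,-1,0,1$. Since $P$ maps to invariants, there is a natural map $\sL_P\otimes_PK\to\sL_K$.

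For a dg module $\sL$, the coalgebra $\Sym(\sL[1]\otimes\CC^2)$ is the sum of the modules
$$\sL^{(j)}=\Sym^{j_1}(\sL[1])\otimes\Sym^{j_2}(\sL[1]),\qquad j=(j_1,j_2).$$
We call $j$ the \emph{order}, and put $|j|=j_1+j_2$. If $C$ is an algebra over the base ring of $\sL$, then
$$\Pol(\sL,C)=\bigoplus_j\Hom(\sL^{(j)},C)$$
is a dg algebra on which $GL_2$ acts. Here $\Hom$ is taken over the base ring and is spanned by the maps homogeneous for the weight. The subalgebra $j_2=0$ consists of the usual polyvector fields. The second copy of $\sL$ will be needed to recover the product of $S$.

The stack and the quotient differ only over the vertex of the cone over $\Gr$. In the Appendix we show that the difference is confined to bounded weights.

\begin{lemma}\label{lem:uniform}
For every $b$ there is an integer $c_0$, independent of $n$ and $\Omega$, such that:
\begin{enumerate}
\item the generators of $P$ of degree $\ge-b-1$ have weight at most $c_0$;
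\item for $|j|\le b$, the map $\sL_P^{(j)}\otimes_PB\to(\sL_K^{(j)})^G$ is an isomorphism on cohomology in degrees $\ge-b$ and weights $>c_0$.
\end{enumerate}
\end{lemma}

\subsection{Comparing the ring with the stack}
From now on $b=8k^2$, and the \emph{stable range} consists of the degrees $i\le b$, the orders $|j|\le b$ and the weights $m\le1$. Let
$$\Pi=\Pol(\sL_K,K)^G.$$

\begin{prop}\label{prop:comparison}
For $n$ large, the $GL_2$-equivariant map of dg algebras
$$\Pi\longrightarrow\Pol(\sL_P,B)\longrightarrow\Pol(\sL_P,R)$$
is an isomorphism on cohomology in the stable range.
\end{prop}

\begin{proof}
Let $B^\vee$ be the dg $B$-module with $B^\vee_m=(B_{N-m})^*$. The residue defines a map $R\to B^\vee$, and we get a commutative square
$$\xymatrix{
\Hom_K(\sL_K^{(j)},K)^G_m\ar[r]\ar[d]&\Hom_P(\sL_P^{(j)},R)_m\ar[d]\\
\big((\sL_K^{(j)})^G_{N-m}\big)^*\ar[r]&\Hom_P(\sL_P^{(j)},B^\vee)_m .}$$
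We check that the three other arrows are isomorphisms on cohomology in degrees $\le b$.

The module $\sL_K^{(j)}$ has a finite filtration with quotients $K\otimes L$. Here $L$ is irreducible of width at most $2b$, placed in a degree $\le0$ and in a weight between $0$ and $b$. So Proposition \ref{prop:duality} applies to the left arrow.

The cone of $R\to B^\vee$ lives in degrees $\ge-1$. For the right arrow, therefore, only the generators of the free module $\sL_P^{(j)}$ of degree $\ge-b-1$ matter. They have weight at most $bc_0$. In weights $\le bc_0+1$, the cone is acyclic in degrees $\le b$ by Proposition \ref{prop:duality}.

The bottom arrow is the transpose of the map of Lemma \ref{lem:uniform}(2), taken in weight $N-m$. For $n$ large this weight exceeds $c_0$.
\end{proof}

\begin{cor}\label{cor:transport}
Let $c=bc_0+1$, and let $n$ be large. An isomorphism $\phi:R'_{\le c}\to R_{\le c}$ induces an isomorphism $\psi:H(\Pi')\to H(\Pi)$ in the stable range. It preserves degree, order, weight, products and the action of $GL_2$. On $R'_1$, the part of degree $0$, order $0$ and weight $1$, it coincides with $\phi$.
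\end{cor}

\begin{proof}
Let $P\langle c\rangle\subset P$ be the subalgebra generated in weights $\le c$. By Proposition \ref{prop:duality}, the map $P\langle c\rangle\to R_{\le c}$ is a surjective quasi-isomorphism in weights $\le c$. So $\phi$ lifts to a map $P'\langle c\rangle\to P\langle c\rangle$, which is an isomorphism by minimality.

In degrees $\le b+1$, orders $|j|\le b$ and weights $\le1$, Lemma \ref{lem:uniform}(1) gives
$$\Pol(\sL_P,R)=\Pol(\sL_{P\langle c\rangle},R_{\le c}).$$
We conclude by Proposition \ref{prop:comparison}.
\end{proof}

\section{Reconstruction of the Grassmannian and of the form}\label{sect:reconstruction}

\subsection{Extremal classes}
The $K$-algebra $\Pol(\sL_K,K)$ is free on two copies of the following generators, of orders $(1,0)$ and $(0,1)$ respectively.
$$\begin{array}{c|cccc}
\text{generator}&\gamma_\xi&W_{la}&\eta_{la}&\zeta_\xi\\\hline
\text{dual to}&dz_\xi&d\theta_{la}&dX_{la}&\g^*\\
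\text{degree}&3&2&1&0\\
\text{weight}&-1&\frac1k-1&-\frac1k&0
\end{array}$$
The $W_{la}$ are analogues of the Gulliksen--Eisenbud operators of a complete intersection \cite{eisenbud}. They form a matrix $W$ which transforms like $X$ under $GL(V)\times G$. Up to signs, we have in each copy
$$\delta\gamma_\xi=0,\qquad
\delta W_{la}=\sum_\xi(X\xi)_{la}\gamma_\xi,\qquad
\delta\eta_{la}\equiv\sum_{l',a'}\frac{\partial^2\Omega}{\partial X_{la}\partial X_{l'a'}}W_{l'a'}\mod(\gamma).$$
Denote by $W_1,W_2$ the two copies of $W$, and by $\nu_e$ the product of all the $\gamma_\xi$ of the $e$-th copy. It is $G$-invariant.

Let $I\subset\CC[X,W]$ be the ideal generated by the partial derivatives $\partial\Omega/\partial X_{la}$ and by their polarizations appearing in $\delta\eta_{la}$. Put
$$D_\xi=\sum_{l,a}(X\xi)_{la}\frac{\partial}{\partial W_{la}}.$$

\begin{lemma}\label{lem:extremal}
\leavevmode
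\begin{enumerate}
\item For $u\in\CC[X,W]^G$, the element $\nu_1u(X,W_1)$ of $\Pi$ is closed. It is exact if and only if $u\in I+\sum_\xi D_\xi\CC[X,W]$.
\item The map $f\mapsto\langle f\rangle=[\nu_1f(W_1)]$ identifies $S_m$ with the full component of $H(\Pi)$ of a certain degree, order and weight, which depend only on $k$ and $m$.
\item The map $F\mapsto[\nu_1\nu_2F]$ is injective on $\CC[W_1,W_2]^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $i-2|j|$ the \emph{excess} of an element of degree $i$ and order $j$. It equals $1$ for $\gamma$, $0$ for $X$ and $W$, $-1$ for $\theta$ and $\eta$, and $-2$ for $z$ and $\zeta$. The $\gamma_\xi$ are odd. So in the subalgebra $j_2=0$, the elements of maximal excess form the space $\nu_1\CC[X,W_1]$, and they are all closed.

The elements of excess one less are generated over $\CC[X,W_1]$ by the $\nu_1\theta_{la}$, the $\nu_1\eta_{la}$, and the products of all the $\gamma_\xi$ but one. The first two kinds have coboundaries spanning $\nu_1I$. The third kind gives the $\nu_1D_\xi\CC[X,W_1]$. Taking $G$-invariants is exact, and (1) follows.

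For an element of maximal excess, the order and the weight determine the polynomial degrees in $W_1$ and in $X$, and conversely. Since $k\ge3$, all the coboundaries above lie in the ideal generated by $X$. This gives (2). The same argument with both copies gives (3).
\end{proof}

All the classes used below have order $|j|\le2\dim\g+k(k-1)$, degree at most $2|j|+2\dim\g$, and weight at most $1$. They lie in the stable range.

\subsection{The action of the Jacobian ring}
We now multiply the classes $\langle f\rangle$, for $f\in S_{k-1}$, by $R_1$. Write $\bar p$ for the image in $R_1$ of $p\in S_1$. Two forms $p_0,p_1\in S_1$ are \emph{adjacent} if $p_i=\alpha_1\wedge\cdots\wedge\alpha_{k-1}\wedge\beta_i$ for some linear forms $\alpha_a,\beta_i$.

\begin{lemma}\label{lem:action}
\leavevmode
\begin{enumerate}
\item Let $f_a\in S_{k-1}$ and $r_a\in R_1$. If $\sum\langle f_a\rangle r_a=0$ in $H(\Pi)$, then $\sum f_ar_a=0$ in $R_k$.
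\item If $p_0,p_1$ are adjacent, then $\langle p_0^{k-1}\rangle\,\bar p_1=\langle p_0^{k-2}p_1\rangle\,\bar p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,w$ be matrices of coordinates dual to $X,W$. We pair $F(x,w)$ with $u(X,W)$ by $(F,u)=F(\partial_X,\partial_W)u\,|_{X=W=0}$. Then $F$ is orthogonal to the images of all the $D_\xi$ if and only if
\begin{equation}\label{eq:translation}
F(x+w\xi,w)=F(x,w)\qquad\text{for all }\xi\in\g.
\end{equation}
An element $q\in\wedge^kV$ defines a $G$-invariant polynomial $q(w)$. Its derivative $\dot q(x,w)$, at $w$ in the direction $x$, satisfies \eqref{eq:translation}. For $u$ of bidegree $(k,k(k-1))$ in $(X,W)$, define $\rho(u)\in S_k$, as a function on the cone of decomposable $q$, by
$$\rho(u)(q)=(\dot q^{\,k},u).$$
The map $\rho$ is $GL(V)$-equivariant and kills the images of the $D_\xi$.

\smallskip\noindent{\bf Step 1.}
Since $S_k$ has multiplicity one in $S_{k-1}\otimes S_1$, there is a constant $\kappa$ such that
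$$\rho(f(W)p(X))=\kappa fp.$$
To compute it, take $q=e_1\wedge\cdots\wedge e_k$, let $p$ be the determinant of the top $k\times k$ block, and let $f=p^{k-1}$. Then $\dot q=\sum C_{la}x_{la}$, where $C$ is the cofactor matrix of the top block of $w$. Moreover
$$\Big(\sum C_{la}\frac{\partial}{\partial X_{la}}\Big)^k\det X=k!\det C=k!\,q(w)^{k-1}.$$
So $\kappa=k!\,(\det^{k-1},\det^{k-1})$. This is positive, because the pairing is positive definite on real polynomials.

\smallskip\noindent{\bf Step 2.}
We show that $\rho(I)\subset J_k$. Each generator of $I$ is the image of an element of $\partial\Omega$ under a $GL(V)$-equivariant map $\wedge^{k-1}V^*\to\CC[X,W]$. It thus suffices to show that any equivariant map $\wedge^{k-1}V^*\otimes E\to S_k$, with $E$ a polynomial representation, sends $\partial\Omega\otimes E$ into $J_k$.

By Pieri's rule, only one irreducible $E$ admits a nonzero such map, namely $\Sch_{(k,k-1,\dots,k-1)}V^*$. That map is unique up to a scalar. Hence, for arbitrary $E$, all nonzero such maps send $\partial\Omega\otimes E$ onto the same subspace of $S_k$. The map $\omega\otimes\alpha\otimes f\mapsto(\alpha\wedge\omega)f$, with $E=V^*\otimes S_{k-1}$, shows that this subspace is $J_k$. With Step 1 and Lemma \ref{lem:extremal}(1), this proves (1).

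\smallskip\noindent{\bf Step 3.}
For (2) we may assume $p_0,p_1$ linearly independent. Choose a basis in which they are the coordinates dual to $q_0=e_1\wedge\cdots\wedge e_k$ and $q_1=e_1\wedge\cdots\wedge e_{k-1}\wedge e_{k+1}$. Put
$$u=p_0(W)^{k-1}p_1(X)-p_0(W)^{k-2}p_1(W)p_0(X).$$
We must show that $(F,u)=0$ for every $F$ satisfying \eqref{eq:translation}. We may assume that $F$ is $G$-invariant, of degree $k$ in $x$, and has the same weight as $q_0^{k-1}q_1$ for the diagonal torus of $GL(V)$.

For $a\le k<l$, let $q_{al}$ be obtained from $q_0$ by replacing $e_a$ with $e_l$. The open set $q_0(w)\ne0$ is a trivial $G$-bundle over the space with coordinates $q_0,q_{al}$. By $G$-invariance and \eqref{eq:translation}, $F$ descends to the tangent bundle of this space. So it is a polynomial in $q_0^{\pm1},q_{al},\dot q_0,\dot q_{al}$.

The only monomials with the right weight and degree are $\dot q_0^{\,k-1}\dot q_1$ and $q_0^{-1}q_1\dot q_0^{\,k}$. The second one has a pole, so $F$ is a multiple of the first. Now $\rho(u)=0$ by Step 1, and $q_0+\varepsilon q_1$ is decomposable. Hence $((\dot q_0+\varepsilon\dot q_1)^k,u)=0$ for all $\varepsilon$, and the coefficient of $\varepsilon$ gives $(F,u)=0$.
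\end{proof}

The relations of Lemma \ref{lem:action}(2) suffice in high degree, as we show in the Appendix.

\begin{lemma}\label{lem:syzygies}
There is an integer $c_1$, independent of $n$, such that for $m\ge c_1$ the kernel of $S_{m-1}\otimes S_1\to S_m$ is spanned by the elements
$$hp_0^{k-1}\otimes p_1-hp_0^{k-2}p_1\otimes p_0,\qquad h\in S_{m-k},\quad p_0,p_1\text{ adjacent}.$$
\end{lemma}

\subsection{Proof of Theorem \ref{thm:ring}}
Let $\phi:R'_{\le c}\to R_{\le c}$ be an isomorphism, and let $\psi$ be given by Corollary \ref{cor:transport}.

\smallskip\noindent{\bf Step 1: the Grassmannian.}
By Lemma \ref{lem:extremal}(2), for $m\le k-1$ there is a linear automorphism $\psi_m$ of $S_m$ with $\psi\langle f\rangle'=\langle\psi_mf\rangle$. Since $\psi$ commutes with the element of $GL_2$ exchanging the two copies, the same holds for the classes $[\nu_2f(W_2)]$.

Let $e\in\mathfrak{gl}_2$ be the derivation which sends each generator of the second copy to the corresponding generator of the first. It kills $\nu_1\nu_2$. For $f\in S_m$ and $p\in S_1$, we get
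$$e^k\big(\nu_1f(W_1)\cdot\nu_2p(W_2)\big)=k!\;\nu_1(fp)(W_1)\cdot\nu_2 .$$
Apply $\psi$ to this identity and use Lemma \ref{lem:extremal}(3). We find
$$\psi_m(f)\,\psi_1(p)=\psi_{m+1}(fp)\,\psi_0(1)\qquad(m\le k-2).$$
Since $k\ge3$, the case $m=1$ is included. So $\psi_1/\psi_0(1)$ preserves the Pl\"ucker quadrics, and defines an automorphism of $\Gr$. As $n>2k$, it is induced by some $g\in GL(V)$ \cite{chow}. Then $\psi_m=\psi_0(1)\,g$ for all $m\le k-1$.

\smallskip\noindent{\bf Step 2: the Jacobian ideal.}
Define $\varphi:S_1\to R_1$ by $\varphi(p)=\phi(g^{-1}p\bmod J'_1)$. It is surjective, with kernel $gJ'_1$. Apply $\psi$ to the relation of Lemma \ref{lem:action}(2) for $\Omega'$, and then use Lemma \ref{lem:action}(1) for $\Omega$. For all adjacent $p_0,p_1$ we obtain
$$p_0^{k-1}\varphi(p_1)=p_0^{k-2}p_1\varphi(p_0)\qquad\text{in }R_k.$$

For $n$ large we have $N\ge c_1$. By Lemma \ref{lem:syzygies}, the linear form $f\otimes p\mapsto\res(f\varphi(p))$ on $S_{N-1}\otimes S_1$ then factors through $S_N$. It vanishes on $J_N=J_{N-1}S_1$, so it equals $\lambda\res$ for a scalar $\lambda$. The pairing between $R_1$ and $R_{N-1}$ is perfect, whence $\varphi(p)=\lambda\bar p$, and $\lambda\ne0$.

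After rescaling $g$, we conclude that $gJ'_1=J_1$ and that $\phi$ is induced by $g$. Replacing $\Omega'$ by $g\Omega'$, it remains to show that $J'_1=J_1$ implies $\Omega'\in\CC\Omega$.

\smallskip\noindent{\bf Step 3: the form.}
Proposition \ref{prop:duality}, in weight $1-\frac1k$ and for $F=\wedge^{k-1}\ku^*$, says the following. A form $\omega\in\wedge^{k-1}V^*$ belongs to $\partial\Omega$ as soon as it is orthogonal to $H^0(\ku^*(N-1))=V^*\cdot S_{N-1}$. This holds if $V^*\wedge\omega\subset J_1$. Therefore $\partial\Omega'\subset\partial\Omega$, and there is an endomorphism $a_0$ of $V$ such that
$$\Omega'(v_1,v_2,\dots,v_k)=\Omega(a_0v_1,v_2,\dots,v_k).$$

Let $a=a_0-\mu$, where $\mu$ is an eigenvalue of $a_0$, and suppose that $a\ne0$. The form $\Omega(av_1,v_2,\dots)$ is alternating, so it equals $\Omega(v_1,av_2,\dots)$. Thus $\Omega(\operatorname{im}a,\ker a,\bullet)=0$. Call these two subspaces $V_1$ and $V_2$, ordered so that $r=\dim V_1\ge n/2$. Then $\dim V_2=n-r>0$.

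Pick a nonzero $v\in V_2$, and a hyperplane $V_0\subset V_1$ not containing $v$. For $U\in\Gr(k-1,V_0)$, the linear form $\Omega(U,\bullet)$ vanishes on $V_2$. So its vanishing on $V$ is given by $r$ sections of $\ko(1)$. Since $\dim\Gr(k-1,V_0)=(k-1)(r-k)\ge r$, these sections have a common zero $U$. The $k$-plane $U_k=U\oplus\CC v$ then satisfies $\Omega(\wedge^{k-1}U_k,\bullet)=0$, so it is a singular point of $Y$.

This contradiction shows that $a=0$, that is, $\Omega'=\mu\Omega$. \qed

\section{The Torelli theorems}

We keep the integer $c$ of Theorem \ref{thm:ring}. We enlarge $n_0$ so that $N>2c$ and so that Lemma \ref{lem:bott} applies to $F=\ko(m)$ for $m\le c$. In this section $n\ge n_0$.

\subsection{Hodge structures}
Let $H_m(Y)=H^{n-1+m}(Y,\Omega_Y^{D-n-1-m})$, a Hodge component of the middle cohomology. We need only the following part of the Griffiths description of this cohomology; compare \cite{green,fm,hy}.

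\begin{prop}\label{prop:griffiths}
There are isomorphisms $H_m(Y)\simeq R_m$ for $0\le m\le c$. Under them, the Kodaira--Spencer class of the deformation $\Omega+\varepsilon p$ acts as multiplication by $\bar p$.
\end{prop}

\begin{proof}
The kernel of $\Sigma\to\ko(1)$ is $\kt=T_{\Gr}(-\log Y)$. Let $\epsilon\in H^1(\kt(-1))$ be the class of this extension. Up to sign, the coboundary maps of the sequences
$$0\to(\wedge^a\kt)(m-a)\to\kk_a(m)\to(\wedge^{a-1}\kt)(m-a+1)\to0$$
are given by the product with $\epsilon$. By Lemma \ref{lem:bott} and induction on $a$, the map $f\mapsto f\epsilon^a$ is an isomorphism $R_m\to H^a((\wedge^a\kt)(m-a))$ for $1\le a<k\ell$.

Take $a=n-1+m$. Then $(\wedge^a\kt)(1-n)=\Omega_{\Gr}^{k\ell-a}(\log Y)$. Since $2a+1<k\ell$ and $\Gr$ has only diagonal Hodge numbers, the Poincar\'e residue identifies $H^a$ of this bundle with $H_m(Y)$.

Up to sign, the deformation $\Omega+\varepsilon p$ of the pair $(\Gr,Y)$ has Kodaira--Spencer class $p\epsilon\in H^1(\kt)$. Contraction with this class commutes with the residue up to sign. So the last assertion holds after rescaling the isomorphisms.
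\end{proof}

We will use the following observation twice.

\begin{remark}\label{rem:commute}
An operator of weight one on $R_{\le c}$ which commutes with $R_1$ is multiplication by an element of $R_1$. Suppose that a vector space $E$ acts on $\bigoplus_{m=0}^cH_m(Y)$ by commuting operators of weight one, which include those of $R_1$. Then $R_{\le c}$ is the quotient of $\Sym E$ by the annihilator of $H_0(Y)$.
\end{remark}

\begin{theorem}\label{thm:hodge}
Let $Y,Y'\subset\Gr(k,V)$ be smooth hyperplane sections. They are conjugate under $GL(V)$ in each of the following cases:
\begin{enumerate}
\item their infinitesimal variations of Hodge structure are isomorphic;
\item $Y$ is very general, and $H^{D-2}(Y,\QQ)\simeq H^{D-2}(Y',\QQ)$ as Hodge structures.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Remark \ref{rem:commute} with $E=H^1(Y,T_Y)$, and then Theorem \ref{thm:ring}.

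The passage to (2) is standard, see \cite{voisin}. By \cite{cdk}, the triples $(\Omega,\Omega',h)$, with $h$ an isomorphism of rational Hodge structures, form a countable union of algebraic varieties. Stratify these into smooth irreducible pieces. For very general $\Omega$, every triple above $\Omega$ is a point where its stratum is submersive over $S_1$.

A local section extends $h$ to an isomorphism of variations of Hodge structure near $\Omega$. So there is a linear map $p\mapsto p'$ on $S_1$ such that $h(\bar p\,y)=\bar p'\,h(y)$ for $y\in H_m(Y)$ and $0\le m<c$. Use the identifications of Proposition \ref{prop:griffiths}, and rescale $h$ so that $h(1)=1$. Then $h$ is an isomorphism of algebras $R_{\le c}\to R'_{\le c}$, and Theorem \ref{thm:ring} applies.
\end{proof}

\subsection{Derived categories}
By \cite{crv}, the Hochschild--Kostant--Rosenberg isomorphisms, twisted by the square root of the Todd class, give identifications
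$$HH^i(Y)\simeq\bigoplus_{p+q=i}H^q(\wedge^pT_Y),\qquad HH_i(Y)\simeq\bigoplus_{q-p=i}H^q(\Omega^p_Y),$$
under which the action of $HH^*(Y)$ on $HH_*(Y)$ becomes contraction. By the Lefschetz hyperplane theorem, $HH_{2m-N}(Y)=H_m(Y)$ for $0\le m\le c$. In particular $HH_{-N}(Y)$ is a line.

Hochschild homology is additive for semiorthogonal decompositions \cite{kuz-hh}. So in any such decomposition of $\Db(Y)$, exactly one component $\sA$ has $HH_{-N}(\sA)\ne0$. The orthogonal to any exceptional collection has this property, and this includes the Kuznetsov component.

\begin{theorem}\label{thm:cat}
Let $Y,Y'\subset\Gr(k,V)$ be smooth hyperplane sections. Let $\sA\subset\Db(Y)$ and $\sA'\subset\Db(Y')$ be admissible subcategories, with $HH_{-N}(\sA)\neq0$. If there is a Fourier--Mukai equivalence $\sA\simeq\sA'$, then $Y$ and $Y'$ are conjugate under $GL(V)$.
\end{theorem}

\begin{proof}
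The space $HH_*(\sA)$ is a direct summand of $HH_*(Y)$. It is stable under $HH^*(Y)$, which acts on it through the restriction map $HH^*(Y)\to HH^*(\sA)$. It contains $H_0(Y)$. By Proposition \ref{prop:griffiths}, we therefore have $HH_{2m-N}(\sA)=H_m(Y)$ for all $0\le m\le c$.

The space $HH^2(\sA)$ acts on these groups by commuting operators, and they include those of $R_1$. By Remark \ref{rem:commute},
$$R_{\le c}\simeq\Big(\Sym HH^2(\sA)\big/\operatorname{Ann}HH_{-N}(\sA)\Big)_{\le c}.$$
A Fourier--Mukai equivalence preserves Hochschild cohomology, Hochschild homology, and the action of the first on the second. So $HH_{-N}(\sA')\ne0$ and $R_{\le c}\simeq R'_{\le c}$. We conclude by Theorem \ref{thm:ring}.
\end{proof}

\subsection{Congruences}
Let $Z\subset\Gr(k-1,V)$ be the locus of those $U$ for which $\Omega(U,\bullet)=0$. For $k=3$ it is the congruence of lines of $\Omega$. The jump of \cite[\S3.3]{bfm} gives the relation
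\begin{equation}\label{eq:jump}
[Y][\mathbb P^{k-1}]=[Z]\,\mathbb L^{n-k}+[\Gr(k-1,V)][\mathbb P^{n-k-1}]
\end{equation}
in the Grothendieck ring of varieties. It lets us transfer the Torelli theorem to $Z$.

\begin{cor}
Let $\Omega$ be very general, and suppose that $Y'$ and $Z'$ are smooth. If $H^*(Z,\QQ)\simeq H^*(Z',\QQ)$ as Hodge structures, then $Z$ and $Z'$ are conjugate under $GL(V)$.
\end{cor}

\begin{proof}
Polarizable rational Hodge structures form a semisimple category, whose Grothendieck group is a free $\ZZ[\mathbb L^{\pm1}]$-module. By \eqref{eq:jump}, $Y$ and $Y'$ have the same class in this group. So their middle Hodge structures are isomorphic, and Theorem \ref{thm:hodge} applies.
\end{proof}

\appendix

\section{Bounds independent of the dimension}

Both lemmas rely on a principle going back to Weyl (see \cite{ss}). Suppose that a polynomial functor involves only partitions with at most $r$ rows. If it vanishes on $\CC^r$, then it vanishes identically. By the Cauchy formula, $\CC[X]$ involves at most $k$ rows as a functor of $V^*$, and such bounds add up in tensor products.

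\begin{proof}[Proof of Lemma \ref{lem:uniform}]
{\bf Step 1.}
We first replace $P$ by a functorial model. The bar--cobar resolution of $B$ is the free algebra on the Harrison complex $\Har(B)=\bigoplus_{r\ge1}\Har_r$, where $\Har_r$ is a quotient of $B_{>0}^{\otimes r}[r-1]$ (see \cite{lv}). It receives a quasi-isomorphism from $P$ over $B$.

Hence the space of generators of $P$ is the cohomology of $\Har(B)$. Moreover $\sL_P\otimes_PB$ is quasi-isomorphic to the free module $\sL=B\otimes\Har(B)$, with its Harrison differential, compatibly with the maps to $\sL_K$. Let $C^{(j)}$ be the cone of $\sL^{(j)}\to(\sL_K^{(j)})^G$. We must show that, in each fixed degree, the cohomology of $\Har(B)$ and of $C^{(j)}$ has bounded weights.

\smallskip\noindent{\bf Step 2.}
These complexes are total complexes of double complexes, finite-dimensional in each weight, in which one differential is induced by $\delta$. So it is enough to treat the case $\delta=0$, where $\Omega$ plays no role. In that case we may regard
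$$K=\Sym(V^*\otimes\CC^k)\otimes\wedge(V'\otimes\CC^{k*})\otimes\Sym\g$$
as a functor of two independent spaces $V^*$ and $V'$. Our complexes become complexes of polynomial functors in both.

A term of fixed degree involves a bounded number of tensor factors $K$, $V^*$ or $V'$, and a bounded number of $\theta$'s. So it involves partitions with a bounded number of rows. By Weyl's principle we may therefore fix the dimensions of $V$ and $V'$. It remains to show that the cohomology is then finite-dimensional in each degree.

\smallskip\noindent{\bf Step 3.}
The graded algebra $B=K^G$ is finitely generated, and it is a finite $S$-module in each degree. So it has a Tate resolution with finitely many generators in each degree \cite{tate}. This settles the case of $\Har(B)$. It also shows that each cohomology group of $C^{(j)}$ is a finitely generated graded $S$-module.

Let $p$ be a Pl\"ucker coordinate. The open set $p\ne0$ of $M$ is a trivial $G$-bundle over $\operatorname{Spec}S_p=\mathbb G_m\times\mathbb A^{k\ell}$. Thus $K_p\simeq\CC[G]\otimes B_p$, and $B_p$ is a localization of a free graded commutative algebra. Its cotangent complex is $\Omega^1_{B_p}$, and the map $\Omega^1_{B_p}\otimes_{B_p}K_p\to(\sL_K)_p$ is a homotopy equivalence.

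It follows that $C^{(j)}_p$ is acyclic. The cohomology groups of $C^{(j)}$ are supported at the vertex of the cone, so they are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:syzygies}]
Let $Q$ be the quotient of $\ker(S\otimes S_1\to S)$ by the submodule generated by the elements $p_0^{k-1}\otimes p_1-p_0^{k-2}p_1\otimes p_0$, with $p_0,p_1$ adjacent. It is a polynomial functor of $V^*$ with at most $2k$ rows. So we may take $\dim V=2k$, and it suffices to show that the sheaf defined by $Q$ on $\Gr$ is zero.

At a point $U$, the fiber of the kernel is the hyperplane of $k$-forms vanishing on $U$. This hyperplane is spanned by the forms $p_1=\alpha_1\wedge\cdots\wedge\alpha_{k-1}\wedge\beta_1$, where $\beta_1\in U^\perp$ and the $\alpha_a$ are independent on $U$. For such a $p_1$ there is an adjacent $p_0$ which does not vanish on $U$. The corresponding generator evaluates at $U$ to a nonzero multiple of $p_1$. So the generators span every fiber.
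\end{proof}

\end{document}
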